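\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\em #1}\par\nopagebreak\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Existence of Unit Roots for Calabi-Yau Threefolds\\
with Transcendental Moduli}
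\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complex Calabi-Yau variety is expected to have a unit root
at a dense set of its reductions. We prove this for threefolds
that are not defined over a number field, provided that their
transcendental cohomology degenerates or their middle Hodge
structure has only scalar endomorphisms. No largeness of the
monodromy and no rigidity is assumed. For a class of non-rigid
families we prove it for every fiber over a number field.
\end{abstract}

\section{Introduction}

We begin with two families, which show what has to be proved.

\head{(a) Two examples}

In \cite{Yu}, Yu expresses the unit root of the Dwork hypersurface
\[ X_1^{n+1}+\cdots+X_{n+1}^{n+1}=(n+1)\,t\,X_1\cdots X_{n+1} \]
through a horizontal section of the Gauss-Manin connection.
Such a formula presupposes that the general member has a unit root.
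For the Dwork family this holds for all $p\nmid n+1$, because the
family degenerates to a union of hyperplanes (op.cit., Theorem 2.2).

Now let $Z$ be a K3 surface over a number field with a non-symplectic
involution, let $E_\lambda$ be the Legendre curve, and consider
the Calabi-Yau threefold resolving $(E_\lambda\times Z)/\{\pm1\}$.
Its Hasse invariant is the product of those of $E_\lambda$ and $Z$.
It vanishes identically in $\lambda$ at every prime where $Z$ is not
ordinary. The Picard-Fuchs equation is that of Legendre and does not
detect these primes.

Thus the existence of a unit root along a family involves both a
differential equation and a constant tensor factor. In general the
constant factor is not known to be the cohomology of a variety.
The purpose of this paper is to control it nevertheless.

\head{(b) The general case}

We say that a smooth projective variety $Y$ in characteristic $p$
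{\em has a unit root in degree $w$} if the absolute Frobenius is not
nilpotent on $H^w(Y,\OO)$. If $Y$ has dimension $w$ and trivial
canonical bundle, this means that $Y$ is $F$-split.

Let $X$ be a smooth projective complex variety with
$H^w(X,\OO)\ne0$, and take a model over a finitely generated subring
of $\CC$. It is conjectured that the closed fibers with a unit root
in degree $w$ are Zariski dense. For $w=\dim X$ this is a conjecture
of Srinivas and Takagi \cite{ST}, and it is implied by the weak
ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS}.
For a variety with trivial canonical bundle both say that $X$ is of
{\em dense $F$-split type}. The conjecture is known for $w\le2$
and open for $w=3$.

A {\em spread} of $X$ is a smooth projective family $f:\XX\to S$,
with $S$ smooth, quasi-projective and geometrically connected over a
number field $K\subset\CC$, such that $X$ is the fiber at a complex
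point lying over the generic point of $S$. By a {\em local monodromy}
we mean the monodromy around a boundary divisor in some smooth
projective compactification of $S_{\bar K}$.

\begin{Thm}\label{CY}
Let $X$ be a smooth projective complex threefold with trivial
canonical bundle which cannot be defined over a number field.
Let $f$ be a spread of $X$, and let $\TT\subset R^3f_*\QQ$ be the
smallest local subsystem whose complexification contains $H^{3,0}$
at every point. Then $X$ is of dense $F$-split type if one of the
following holds.
\begin{enumerate}
\item[{\rm(1)}] Some local monodromy has infinite order on $\TT$.
\item[{\rm(2)}] The endomorphism algebra of the Hodge structure
$H^3(X,\QQ)$ is $\QQ$ or an imaginary quadratic field.
\item[{\rm(3)}] $b_3(X)\le6$.
\end{enumerate}
\end{Thm}

In (1) the degeneration may be as mild as a single node, so that the
limit is no easier to handle than $X$. In (2) and (3) no degeneration
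is required.

Theorem \ref{CY} follows from a result in every degree.
Let $f:\XX\to S$ be any smooth projective family with geometrically
connected fibers over a base $S/K$ as above. After replacing $S$ by
a finite \'etale cover, we always assume that the Zariski closure of
the monodromy group of $\HH=R^wf_*\CC$ is connected.
By Deligne (\cite{De87}, Proposition 1.13) there is a decomposition
of complex variations of Hodge structure
\begin{equation}\label{dec}
\HH=\bigoplus_j \VV_j\otimes W_j ,
\end{equation}
where the $\VV_j$ are irreducible and pairwise non-isomorphic as local
systems, and the $W_j$ are constant. The Hodge filtration of $\VV_j$
is unique up to a shift. We normalize it so that its smallest jump is
$0$, and call its largest jump the {\em length} $m_j$.

\medskip
\noindent{\em Definition.}
The constituent $j$ is {\em relevant} if $F^1W_j\ne W_j$, that is,
if it contributes to $R^wf_*\OO$. It is {\em rigid} if the filtration
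of $W_j$ has a single jump.

\begin{Thm}\label{main}
Let $w\ge3$. Suppose that there is a relevant constituent $j$
satisfying one of the following conditions.
\begin{enumerate}
\item[{\rm(A)}] For some local monodromy, the logarithm $N$ of its
unipotent part has $N^{w-2}\ne0$ on $\VV_j$.
\item[{\rm(B)}] $\VV_j$ is non-constant, and every non-constant
constituent $i$ is rigid or has $m_i\ge w-2$.
\end{enumerate}
Then, after a finite extension of $K$, for a set of primes $\pp$ of
density one the general fiber of $f$ modulo $\pp$ has a unit root
in degree $w$.
\end{Thm}

When both tensor factors are short, we can treat every fiber.

\begin{Thm}\label{every}
Let $w=3$ or $4$. Suppose that $\HH$ has exactly one non-constant
constituent, that it is relevant, and that its length $m$ satisfies
$w-2\le m\le2$. Then every fiber $\XX_s$ with $s\in S(\bar K)$ has,
over a suitable number field, a unit root in degree $w$ at a set of
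primes of density one.
\end{Thm}

The proofs combine two methods.
\begin{enumerate}
\item[(I)] We factor the crystalline Frobenius along (\ref{dec}) as
$\bigoplus\Psi_j\otimes\phi_j$, with $\phi_j$ constant. Modulo $p$ the
map $\Psi_j$ produces horizontal sections, and the Picard-Fuchs
equation then shows that it is not nilpotent. This settles the case
of a relevant rigid constituent (Corollary \ref{rigid}).
\item[(II)] If unit roots are missing at many primes, certain Frobenius
traces are bounded integers. We take these traces on the boundary
cohomology in case (A), and on the algebra of horizontal
endomorphisms in case (B). The Chebotarev theorem and $p$-adic Hodge
theory then force $j$ to be rigid, contradicting (I).
\end{enumerate}

We do not prove the conjecture in full. Nothing here applies to a
Dwork quintic with a given algebraic parameter, and one class of
threefolds with transcendental moduli also remains open. It is
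described at the end of \S\ref{three}.

The differential argument in (I) goes back to Igusa. Its cohomological
form is due to Katz \cite{Ka}, and Ogus \cite{Og01} used it to study the
Hasse locus of Calabi-Yau families under hypotheses on the
Kodaira-Spencer map. Generic ordinarity by degeneration to an ordinary
variety is due to Illusie \cite{Il}. The bounded trace argument in (II)
is that of Katz and Ogus \cite{Og82}. It gives the case $w=2$
(\cite{JR}, \cite{BZ}; see \cite{CL} for recent work on K3 surfaces),
and it was applied to adjoint representations of abelian varieties by
Pink \cite{Pi}. The decomposition (\ref{dec}) was used by Viehweg and
Zuo \cite{VZ} to study non-rigid Calabi-Yau families. As far as we know,
what is new here is the treatment of the non-rigid constituents.

\section{Preliminary}\label{prel}

Throughout, $w\ge3$ and $\HH$ has a relevant constituent.
In particular $w$ is at most the dimension $d$ of the fibers.

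\head{(a) Over a number field}

It suffices to prove Theorems \ref{main} and \ref{every} when $S$ is a
curve. Indeed, by the Lefschetz theorem there is a smooth curve over
$\bar K$ mapping to $S$ whose fundamental group surjects onto that
of $S$. We may require it to pass through a given point, or to meet a
given boundary divisor transversally. The hypotheses pass to this
curve. Moreover, for almost all $\pp$ the reduction $S_\pp$ is
irreducible, and having a unit root is an open condition on it.

A finite cover of the curve does not change the Zariski closure of the
monodromy group, as this is connected. So, after enlarging $K$, we
assume that $S$ is an affine curve, that $f$ extends to a projective
semistable family $\bar\XX\to\bar S$, and that $S$ has a $K$-point $s$.
For Theorem \ref{every} we take $s$ above the given point.

Let $(H,\nabla,F)$ be the relative de Rham cohomology of degree $w$,
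and let $A$ be the $K$-algebra of its horizontal endomorphisms.
Since $\nabla$ is regular singular, $A\otimes\CC=\End(\HH)$.
We enlarge $K$ so that the semisimple algebra $A$ is split.
Then (\ref{dec}) descends to $K$:
\begin{equation}\label{decK}
H=\bigoplus_j V_j\otimes_K W_j,\qquad A=\prod_j\End(W_j),
\end{equation}
with $V_j$ absolutely irreducible. The filtrations descend too,
because they are recovered from that of $H$ by
\begin{equation}\label{recover}
\begin{split}
F^cW_j&=\{x : V_j\otimes x\subset F^cH\},\\
F^bV_j&=\{v : v\otimes x\in F^{b+c}H\}
\quad\text{for any } x\in F^cW_j\setminus F^{c+1}W_j .
\end{split}
\end{equation}
These formulas hold for any tensor product of two filtrations of which
the first has smallest jump $0$.

Cup product with the $(d-w)$-th power of a polarization defines a perfect
horizontal pairing on $H$. It pairs the summand of index $j$ with a
single summand, of index $j'$ say. By Schur's lemma it is there the
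tensor product of perfect pairings $V_j\times V_{j'}\to\OO_S$ and
$W_j\times W_{j'}\to K$.

Let $H'\subset H$ be the sum of the non-constant summands, and let $A'$
be the corresponding factor of $A$. Thus
$A=\End(H^\nabla)\times A'$, where $H^\nabla$ is the space of
horizontal sections.

Fix a prime $\ell\ge3$ and put $H_\ell=H^w(\XX_{s,\bar K},\QQ_\ell)$.
The group $\pi=\pi_1(S_{\bar K},s)$ acts semisimply on it. We write
\[ H_\ell=H_\ell^\pi\oplus H'_\ell,\qquad
A_\ell=\End(H_\ell)^\pi=\End(H_\ell^\pi)\times A'_\ell . \]
These are representations of $\Gal(\bar K/K)$. We enlarge $K$ so that
this group acts trivially modulo $\ell$ on a stable lattice in $H_\ell$.
All our assumptions are preserved by further extensions of $K$.
Hodge-Tate weights are taken at a fixed place above $\ell$, and are
normalized to be the jumps of the de Rham filtration.

\begin{Lemma}\label{HT}
The Hodge-Tate weights of $A'_\ell$ are the differences of two jumps
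of $W_j$, for $j$ running over the non-constant constituents.
\end{Lemma}

\pf
By the global invariant cycle theorem (\cite{De71}, 4.1.1), the
monodromy invariants in the cohomology of $\XX_s\times\XX_s$ are the
image of the cohomology of a smooth compactification of
$\XX\times_S\XX$. By the K\"unneth formula and Poincar\'e duality,
$A_\ell$ and $A$ are therefore the images of the same geometric map, in
the two realizations. The de Rham comparison theorem \cite{Fa} is
compatible with this map. So the Hodge-Tate weights of $A_\ell$ are the
jumps, with multiplicities, of the filtration induced on
$A\subset\End(H_s)$. The same argument applies to $H_\ell^\pi$ and
$H^\nabla$. Now remove the factor $\End(H^\nabla)$ and use (\ref{decK}).
\qed

\head{(b) Over positive characteristic}

We spread all the above data over a ring $\OO_K[1/M]$ with $\ell\mid M$.
For suitable $M$ the Hodge and de Rham sheaves are locally free and
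commute with base change, the Hodge spectral sequence degenerates,
(\ref{decK}) holds integrally, the filtrations are by direct summands,
and the pairings are perfect. We enlarge $M$ whenever convenient.

From now on $\pp\nmid M$ is a prime with $K_\pp=\QQ_p$.
Such primes have density one. Let $\kappa$ be the function field
of $S_\pp$, and let $R$ be the completed local ring of the model of $S$
at the generic point of $S_\pp$. It is a discrete valuation ring with
$R/p=\kappa$. Choose a lifting $\sigma$ of the Frobenius to $R$.
Crystalline cohomology gives a horizontal injective map
\[ \Phi:\sigma^*H_R\longrightarrow H_R , \]
which multiplies the pairing by $p^w$.

For an injective map $u:P\to Q$ of free modules of the same rank over
$R$ or $\ZZ_p$, let $\Fil_u^a$ be the image of $u^{-1}(p^aQ)$ in $P/p$.
By the Smith normal form, its jumps are the exponents of the elementary
divisors of $u$, and it is compatible with direct sums and tensor
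products. Mazur's theorem (\cite{BO}, Theorem 8.26, applied over the
perfect closure of $\kappa$) says that
\begin{equation}\label{Mazur}
\Fil^a_\Phi=\sigma^*F^aH_\kappa .
\end{equation}
In particular the Frobenius of $H_\kappa$ kills $F^1$. So it is
nilpotent if and only if it is nilpotent on
$H_\kappa/F^1=H^w(\XX_\kappa,\OO)$. The same holds on each closed fiber.

\medskip
\noindent{\em Definition.}
The prime $\pp$ is {\em exceptional} if $\XX_\kappa$ has no unit root
in degree $w$.
\medskip

We use two results on rigid cohomology. First, since our family lifts,
$H$ underlies an overconvergent $F$-isocrystal on $S_\pp$. Its Frobenius
induces $\Phi$, and its fibers are the crystalline cohomology groups
(\cite{Be}, Th\'eor\`eme 5; \cite{Ts}). Second, since $H$ has a logarithmic
extension to $\bar S$ with nilpotent residues, the rigid cohomology of
$H$ and of $\End(H)$ on $S_\pp$ is their algebraic de Rham cohomology
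over $\QQ_p$ (\cite{BC}). In degree zero this gives a Frobenius on
$H^\nabla\otimes\QQ_p$ and an automorphism
\[ \alpha(a)=\Phi\circ\sigma^*(a)\circ\Phi^{-1} \]
of the algebra $A\otimes\QQ_p$. Both are compatible with restriction
to the fiber at $s$.

\begin{Lemma}\label{center}
The automorphism $\alpha$ is the identity on the center of
$A\otimes\QQ_p$.
\end{Lemma}

\pf
The eigenvalues of $\alpha$ are quotients of eigenvalues of the
crystalline Frobenius of $\XX_s$ modulo $\pp$. By \cite{KM} the latter
are the Frobenius eigenvalues on $H_\ell$, which are congruent to $1$
modulo $\ell$. Since $\ell\ge3$, no such quotient is a root of unity
other than $1$. But $\alpha$ permutes the central idempotents, so it
has finite order on the center.
\qed

\begin{Lemma}\label{compat}
The trace $\tau_\pp$ of $\alpha$ on $A'\otimes\QQ_p$ lies in $\ZZ[1/p]$,
satisfies $|\tau_\pp|\le\dim A'$, and equals the trace of the geometric
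Frobenius at $\pp$ on $A'_\ell$. The characteristic polynomials of
Frobenius on $H'_s\otimes\QQ_p$ and on $H'_\ell$ are equal and have
rational coefficients.
\end{Lemma}

\pf
Let $E$ be $H$ or $\End(H)$, in the $\ell$-adic or in the rigid
realization on $S_\pp$. Its dual $E^\vee$ is pure, of weight $u$ say.
By \cite{KM} the function $L(E^\vee,T)$ has rational coefficients and is
the same in the two realizations. As $S_\pp$ is affine, the trace
formula (\cite{EL} in the rigid case) gives
\[ L(E^\vee,T)=
\frac{\det(1-T\,{\rm Frob}\mid H^1_c(E^\vee))}
     {\det(1-T\,{\rm Frob}\mid H^2_c(E^\vee))},\qquad
H^2_c(E^\vee)=H^0(E)^\vee(-1). \]
Here $H^2_c$ is pure of weight $u+2$, while $H^1_c$ has weights at most
$u+1$ (\cite{De80}, \cite{Ke}). So the fraction is in lowest terms.
Hence the characteristic polynomial on $H^0(E)$ is rational and is the
same in the two realizations. By generic base change the $\ell$-adic
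$H^0(E)$ is $H_\ell^\pi$, respectively $A_\ell$. Removing the constant
parts gives the asserted equalities and the rationality. Finally,
$\tau_\pp$ is a sum of $\dim A'$ quotients of Weil $p^w$-numbers.
Each of them is integral over $\ZZ[1/p]$ and has absolute value one.
\qed

\section{Horizontal sections and the factorization of Frobenius}

We write $u^{-t}$ for the inverse transpose of $u$ with respect to the
pairings of \S\ref{prel}.

\begin{Lemma}\label{factor}
There are horizontal maps $\Psi_j:\sigma^*V_{j,R}\to V_{j,R}$ and
endomorphisms $\phi_j$ of $W_{j,\ZZ_p}$ such that
$\Phi=\bigoplus_j\Psi_j\otimes\phi_j$ and
\begin{enumerate}
\item[{\rm(i)}] $\Fil_{\Psi_j}=\sigma^*F$ on $\sigma^*V_{j,\kappa}$,
and $\Fil_{\phi_j}=F$ on $W_{j,\FF_p}$;
\item[{\rm(ii)}] $\phi_{j'}=c_j\,p^{w-m_j}\phi_j^{-t}$ for some
$c_j\in\ZZ_p^\times$.
\end{enumerate}
\end{Lemma}

\pf
By Lemma \ref{center}, $\Phi$ preserves each summand of (\ref{decK}).
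By the Skolem-Noether theorem, $\alpha$ acts on
$\End(W_j)\otimes\QQ_p$ as conjugation by some $\phi_j$. On the $j$-th
summand, $(1\otimes\phi_j)^{-1}\Phi$ is horizontal and commutes with
$\End(W_j)$. So it has the form $\Psi_j\otimes1$ with $\Psi_j$
horizontal. Call a map {\em primitive} if it is integral and non-zero
modulo $p$. We move a power of $p$ between the two factors so that
$\Psi_j$ is primitive. Then $\phi_j$ is integral, because $\Phi$ is.

By (\ref{Mazur}), the tensor product of $\Fil_{\Psi_j}$ and
$\Fil_{\phi_j}$ equals the tensor product of $\sigma^*F$ and $F$.
On both sides the first factor has smallest jump $0$.
So (i) follows from (\ref{recover}).

Since $\Phi$ multiplies the pairing by $p^w$, we have
\[ \Psi_{j'}\otimes\phi_{j'}
=\big(p^{m_j}\Psi_j^{-t}\big)\otimes\big(p^{w-m_j}\phi_j^{-t}\big). \]
By (i) the largest elementary divisor of $\Psi_j$ is $p^{m_j}$.
So the first factors on the two sides are both primitive, and they
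differ by a unit. This proves (ii).
\qed

\begin{Prop}\label{horizontal}
For almost all $\pp$, the prime $\pp$ is exceptional if and only if
every $\phi_j$ is nilpotent modulo $p$.
\end{Prop}

\pf
Let $\psi_j(v)=\Psi_j(1\otimes v)$ be the $p$-linear endomorphism of
$V_{j,\kappa}$ defined by $\Psi_j$. The $k$-th power of the Frobenius of
$H_\kappa$ sends $v\otimes x$ to $\psi_j^k(v)\otimes\phi_j^k(x)$.
So it is enough to show that no $\psi_j$ is nilpotent.
We drop the index $j$.

Let $r$ be the rank of $V$, let $\partial$ be a non-zero $K$-derivation
of $K(S)$, and let $\eta$ be a non-zero rational section of $V^\vee$
which kills $F^1V$. As $V^\vee$ is irreducible, the sections
\[ \eta,\ \nabla_\partial\eta,\ \dots,\ \nabla_\partial^{r-1}\eta \]
form a basis at the generic point. They still do so modulo almost
all $\pp$. If $v\in F^1V_\kappa$ is horizontal, then differentiating
$\eta(v)=0$ shows that the whole basis kills $v$. Thus $F^1V_\kappa$
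contains no non-zero horizontal vector.

Take $v\in V_\kappa\setminus F^1V_\kappa$. By Lemma \ref{factor}(i) we
have $\psi(v)\ne0$. The vector $1\otimes v$ is horizontal, since
$d\sigma\equiv0$ modulo $p$, and hence so is $\psi(v)$. Therefore
$\psi(v)\notin F^1V_\kappa$. By induction $\psi^k(v)\ne0$ for all $k$.
\qed

\begin{Cor}\label{rigid}
If some relevant constituent is rigid, only finitely many $\pp$ are
exceptional.
\end{Cor}

\pf
The only jump of $W_j$ is then $0$. By Lemma \ref{factor}(i),
$\phi_j$ is invertible modulo $p$.
\qed

\section{The constant factor and the method of Katz and Ogus}

\head{(a) Bounded traces}

We call an $\ell$-adic representation of $\Gal(\bar K/K)$
{\em connected} if the Zariski closure of its image is connected.
This can always be achieved by a finite extension of $K$.

\begin{Lemma}\label{Ogus}
Let $U$ be a connected $\ell$-adic representation, unramified almost
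everywhere and Hodge-Tate. Suppose that its Frobenius traces are
bounded rational integers on a set of primes of positive upper
density. Then all Hodge-Tate weights of $U$ are zero.
\end{Lemma}

\pf
Some value of the trace is taken on a set of positive upper density.
A proper closed subvariety of the Zariski closure of the image meets
the image in a set of Haar measure zero. So by the Chebotarev theorem
(\cite{Se}) the trace is constant on the whole group, hence equal to
$\dim U$. Thus the semisimplification of $U$ is trivial.
\qed

To prove Theorem \ref{main} we assume that the exceptional primes have
positive upper density, and show that $j$ is rigid. This contradicts
Corollary \ref{rigid}.

\head{(b) Proof of Theorem \ref{main} in case {\rm(A)}}

Let $Y=\bar\XX\setminus\XX$. For $k=0,1,2$ let $U_k$ be the graded piece
of weight $k$ of $H^w(Y)$. It is the cohomology of a complex formed by
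the groups $H^k$ of the strata of $Y$, which are smooth and projective.
So its $\ell$-adic realization is pure of weight $k$, and its Hodge-Tate
weights are the jumps of its Hodge filtration. We choose $K$ so that
the three representations $U_k\otimes U_k(k)$ are connected.

Since $w\ge3$, the exact sequences
\[ H^w(\bar\XX)\to H^w(Y)\to H^{w+1}_c(\XX)\to H^{w+1}(\bar\XX), \]
\[ 0\to H^2_c(S,R^{w-1}f_*\QQ_\ell)\to H^{w+1}_c(\XX)
\to H^1_c(S,R^wf_*\QQ_\ell)\to0 \]
of geometric cohomology groups identify $U_k$ with the part of weight
$k$ of $H^1_c(S,R^wf_*\QQ_\ell)$.

Let $\pp$ be exceptional. The Frobenius is then nilpotent on the locally
free sheaf $R^wf_*\OO$ over $S_\pp$, and hence on $H^w_{dR}$ of every
closed fiber. By \cite{KM}, each Euler factor of
$L(T)=L(S_\pp,R^wf_*\QQ_\ell,T)$ has integer coefficients and is
congruent to $1$ modulo $p$. Write $L=P_1/P_2$, where $P_i$ is the
factor coming from $H^i_c$. These polynomials are coprime by weights,
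so they lie in $1+T\ZZ[T]$ by Fatou's lemma. The reciprocal roots of
$P_2$ are $p$ times algebraic integers. Thus $P_2\equiv1$, and so
$P_1\equiv1$, modulo $p$.

The factor of $P_1$ of weight $k$ lies in $1+T\ZZ[T]$. It divides $1$ in
$\FF_p[T]$, so it is congruent to $1$ as well. The Frobenius trace $t_k$
on $U_k$ is therefore an integer divisible by $p$, and
$|t_k|\le p^{k/2}\dim U_k$. As $k\le2$, the trace $t_k^2/p^k$ on
$U_k\otimes U_k(k)$ is a bounded integer. By Lemma \ref{Ogus}, each
non-zero $U_k$ has a single Hodge type.

Now take a boundary point $x$ and an integer $r\ge w-2$ such that
$N^r\ne0=N^{r+1}$ on $\VV_j$ at $x$. By the Clemens-Schmid sequence
\cite{Cl}, $H^w(Y_x)$ maps onto the kernel of $N$ in the limit mixed
Hodge structure of $\HH$. So the graded piece of weight $w-r\le2$ of
this kernel has a single Hodge type. The decomposition (\ref{dec}) is
compatible with $N$ and with the limit Hodge filtration, and the $j$-th
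summand of this graded piece is
\[ N^r(V_{j,\lim})\otimes W_j \]
with the tensor product filtration. The first factor is not zero.
Hence $W_j$ has a single jump.
\qed

\head{(c) Proof of Theorem \ref{main} in case {\rm(B)}}

We choose $K$ so that $A'_\ell$ is connected. Since $\alpha$ is
conjugation by the $\phi_i$, we have
\[ \tau_\pp=\sum_i\tr(\phi_i)\tr(\phi_i^{-1}), \]
the sum being over the non-constant constituents. Let $\pp$ be
exceptional. We claim that every term is in $\ZZ_p$.

If $i$ is rigid, then by Lemma \ref{factor}(i) the map $\phi_i$ is a
power of $p$ times an automorphism of $W_{i,\ZZ_p}$, and the claim is
clear. Otherwise $m_i\ge w-2$, and Lemma \ref{factor}(ii) gives
\begin{equation}\label{adj}
\tr(\phi_i)\tr(\phi_i^{-1})
=c_i^{-1}\,p^{m_i-w}\,\tr(\phi_i)\tr(\phi_{i'}).
\end{equation}
Both traces on the right are divisible by $p$, by Proposition
\ref{horizontal}. This proves the claim.

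By Lemma \ref{compat}, $\tau_\pp$ is then a bounded integer, and it is
the Frobenius trace on $A'_\ell$. By Lemmas \ref{Ogus} and \ref{HT},
every non-constant constituent is rigid. In particular $j$ is.
\qed

\head{(d) Proof of Theorem \ref{every}}

Here $H'=V\otimes W$ has a single summand, which is paired with itself.
Lemma \ref{factor}(ii) reads
\begin{equation}\label{self}
\phi=c\,p^{w-m}\phi^{-t},\qquad c\in\ZZ_p^\times .
\end{equation}
The smallest jump of $W$ is $0$, so $\phi$ is primitive and the largest
jump is $w-m$. Both $m$ and $w-m$ lie in $\{1,2\}$.

The algebra $A'_\ell$ is central simple over $\QQ_\ell$. If $B_\ell$
denotes its commutant, then
\[ \End(H'_\ell)=B_\ell\otimes A'_\ell \]
as Galois representations. The largest Hodge-Tate weight is $w$ for
$\End(H'_\ell)$ and $w-m$ for $A'_\ell$. So it is $m$ for $B_\ell$.
We choose $K$ so that $A'_\ell$ and $B_\ell$ are connected.

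By Lemma \ref{Ogus}, $\tau_\pp\notin\ZZ$ for a set of $\pp$ of density
one, and we keep only these. By (\ref{adj}) we have
$\tau_\pp=c^{-1}p^{m-w}\tr(\phi)^2$. As $w-m\le2$, it follows that
$\tr(\phi)$ is a unit.

Let $\Phi_s$ be the crystalline Frobenius on $H'_{s,\ZZ_p}$. It induces
$\alpha$ on $A'\otimes\QQ_p$, so $\Phi_s=\psi_s\otimes\phi$ for some
$\psi_s$. This map is integral because $\phi$ is primitive. From
$\Phi_s=p^w\Phi_s^{-t}$ and (\ref{self}) we get
$\psi_s=c^{-1}p^m\psi_s^{-t}$. Hence
\[ \tau'_\pp:=\frac{\tr(\Phi_s)\tr(\Phi_s^{-1})}{\tau_\pp}
=\tr(\psi_s)\tr(\psi_s^{-1})=c\,p^{-m}\tr(\psi_s)^2 . \]
By Lemma \ref{compat}, $\tau'_\pp$ is rational and is the Frobenius
trace on $B_\ell$. It is a sum of quotients of Weil $p^w$-numbers,
so it is bounded and lies in $\ZZ[1/p]$. If $p$ divides $\tr(\psi_s)$,
then $\tau'_\pp\in\ZZ$ because $m\le2$. By Lemma \ref{Ogus} this happens
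only on a set of density zero.

At the remaining primes $\tr(\Phi_s)=\tr(\psi_s)\tr(\phi)$ is a unit.
So $\Phi_s$ is not nilpotent modulo $p$, and the fiber has a unit root.
\qed

\section{Calabi-Yau threefolds}\label{three}

\noindent{\em Proof of Theorem \ref{CY}.}
We take $w=3$. Passing to a finite \'etale cover of $S$ does not affect
the hypotheses.

The Kodaira-Spencer map of $f$ is not zero at the generic point.
Otherwise $f$ would be analytically locally trivial over a dense open
subset of $S$, and $X$ would be isomorphic to a fiber over an algebraic
point. Contraction with a volume form identifies the tangent bundle of
$X$ with $\Omega^2_X$. It follows that the line bundle $H^{3,0}$ is not
horizontal. It lies in a single summand of (\ref{dec}), which must
therefore have positive length. Let $j$ be the index of the complex
conjugate summand. Then $j$ is relevant and $m_j\ge1$. In particular
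$\VV_j$ is non-constant.

(1) The constituents of $\TT\otimes\CC$ are Galois conjugates of
$\VV_j$. The logarithm $N$ is a rational operator, and it is not zero on
$\TT$. So it is not zero on $\VV_j$, and (A) holds.

(2) By (\ref{dec}), the center of $\End(R^3f_*\QQ)$ acts faithfully on
$H^3(X,\QQ)$ by endomorphisms of the Hodge structure. So it is $\QQ$ or
an imaginary quadratic field, and the only constituents are $\VV_j$ and
its complex conjugate. Both have positive length, and (B) holds.

(3) If (B) fails, there is a non-constant constituent $i$ with $m_i=0$
and $\dim W_i\ge2$. The algebraic monodromy group is connected and
semisimple (\cite{De71}, 4.2.9), so $\VV_i$ has infinite monodromy and
rank at least two. It is unitary because $m_i=0$. If all its Galois
conjugates were unitary, the monodromy would preserve a lattice and a
definite form on the rational isotypic component, and would be finite.
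So $\VV_i$ has a conjugate which is not isomorphic to it. This gives
$b_3\ge2\cdot2\cdot2=8$. Hence (B) holds.

In each case Theorem \ref{main} gives infinitely many $\pp$ for which
the fibers over a dense open subset of $S_\pp$ are $F$-split. The closed
points of these subsets are dense in the model of $S$.
\qed

\begin{Cor}
For $X$ as in Theorem \ref{CY} and any ample line bundle $L$, the log
canonical cone $\operatorname{Spec}\bigoplus_{k\ge0}H^0(X,L^k)$ is of
dense $F$-pure type.
\end{Cor}

\pf
The section rings of an $F$-split projective variety are $F$-pure.
\qed

\noindent{\em Remark.}
The proof of (1) works in any dimension $n\ge3$. A smooth projective
$n$-fold with trivial canonical bundle is of dense $F$-split type as soon
as $N^{n-2}\ne0$ on the corresponding $\TT\subset R^nf_*\QQ$, for some
local monodromy of a spread.

\medskip
\noindent{\em Remark.}
Suppose that a Calabi-Yau threefold is neither defined over a number
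field nor of dense $F$-split type. Our results show that all local
monodromies on $\TT$ are finite, that the relevant constituent is not
rigid, and that some unitary constituent with infinite monodromy is not
rigid either.

To see the kind of problem that is left, consider the singular weighted
Calabi-Yau hypersurface $a(x,y)+b(z,u)+v^2=0$, where $a$ is a generic
quintic form and $b$ is a fixed form of degree $20$ over $\bar\QQ$.
By Fedder's criterion, its cone can be $F$-pure only if $p\equiv1$
modulo $10$ and the coefficient of $(zu)^{p-1}$ in $b^{(p-1)/10}$ does
not vanish modulo $\pp$. We do not know how to prove, for every separable
$b$, that this happens infinitely often.

\end{document}
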